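\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Int}{int}

\title[Functions on surfaces and constructions of manifolds]{Functions on surfaces and constructions of manifolds in dimensions up to seven, and no further}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gay associated an $(n+3)$--manifold to a generic $n$--parameter family of functions on a surface, for $n\le 2$, and showed that all closed oriented $3$-- and $4$--manifolds arise in this way. We extend the construction to all $n$ and find exactly how long it remains universal. Every closed connected oriented smooth manifold of dimension $5$, $6$ or $7$ is homeomorphic to one built from a generic sphere of functions. This fails in every dimension from $8$ on, even up to homotopy equivalence: on a manifold built from a generic sphere of functions, $w_4^2$ vanishes on integral homology.
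\end{abstract}

\maketitle

Gay \cite{Gay} turns a generic family $F$ of functions on a surface, with $n\le2$ parameters, into an $(n+3)$--manifold $\cP(F)$. He proves that families parameterized by $S^0$ and $S^1$ give all closed connected oriented manifolds of dimensions $3$ and $4$, and he leaves the higher dimensions open, starting with $S^2$. Here we define $\cP(F)$ for every $n$ and determine the range in which such a statement holds. The properties of the construction are collected in Theorem~\ref{T:Main}, which has the following two consequences.

\begin{theorem}\label{T:Yes}
For $d=5,6,7$, every closed connected oriented smooth $d$--manifold is homeomorphic to $\cP(F)$ for some surface $\Sigma$ and some generic $F\colon S^{d-3}\to C^\infty(\Sigma)$.
\end{theorem}

\begin{theorem}\label{T:No}
For $d\ge8$, put $M=\mathbb HP^2$ if $d=8$ and $M=\mathbb HP^2\times S^{d-8}$ otherwise. No manifold $\cP(F)$, with $F\colon S^{d-3}\to C^\infty(\Sigma)$ generic, is homotopy equivalent to $M$.
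\end{theorem}

Together with \cite{Gay}, these say that generic spheres of functions describe all closed connected oriented $d$--manifolds if and only if $d\le7$. Unlike Gay, we work up to homeomorphism. We do not put a preferred smooth structure on $\cP(F)$, and we make no claim about diffeomorphism types.

The closest results in high dimensions concern multisections, which generalize Heegaard splittings and trisections. They exist in dimension $5$ by Ben Aribi, Courte, Golla and Moussard \cite{BCGM}, and in all dimensions by Courte, Moussard, Ren and Zhou \cite{CMRZ}. Gay obtains his families from Heegaard splittings and trisections. Theorem~\ref{T:No} shows that there is no such passage from multisections to generic families in general, and our proof of Theorem~\ref{T:Yes} does not use them.

Several other ideas here come from earlier work. Filling in level circles with disks is the method of Costantino and Thurston \cite{CT} and of Saeki \cite{Saeki}; see \cite{IK} for a version of Gay's $4$--dimensional construction in the pants complex. The ``triangle'' below is the singular fiber $\mathrm{III}^8$ of \cite{SY,Saeki}. The link between planarity and bipartite interlacement graphs is classical \cite{dF}. Our treatment of Lefschetz singularities is a combinatorial form of Lekili's wrinkling move \cite{Lekili}.

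We write $N=n+1$ and $d=n+3$. The surface $\Sigma$ is closed, connected and oriented. Cohomology has $\Z/2$ coefficients unless others are shown. Let $A$ be $S^n$ or $B^n$. A smooth family $F\colon A\to C^\infty(\Sigma)$ determines the map
\[
\hat F\colon A\times\Sigma\to A\times\R,\qquad \hat F(\theta,p)=(\theta,F_\theta(p)).
\]
Call $F$ \emph{versal} at $x=(\theta,t)$ if two conditions hold. The critical points $p$ of $F_\theta$ with value $t$ are simple singularities whose Milnor numbers sum to at most $6$. Also, there are independent coordinates $(\lambda_p,t_p)_p$ near $x$ in which $\hat F$, near each $p$, is a miniversal unfolding $t_p=g_p(y,\lambda_p)$, with $y\in\R^2$.

\begin{definition}
A family $F\colon S^n\to C^\infty(\Sigma)$ is \emph{generic} if $\hat F$ can be triangulated, compatibly with its smooth stratification by singularity type, and $F$ is versal outside a subcomplex $T\subset S^n\times\R$ of codimension at least $7$.
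\end{definition}

Generic families are dense, by multijet transversality and \cite{Verona}. For $n\le5$ the set $T$ is empty, and for $n\le2$ this is Gay's notion.

\begin{definition}
Let $E$ be a compact $d$--manifold, with a map $\phi$ from $\partial E$ to an $N$--manifold. A \emph{level component} is a component of a fiber of $\phi$. Let $Q(E)$ be the space obtained from $E$ by collapsing each level component to a point, and let $W\subset Q(E)$ be the image of $\partial E$. For $F\colon S^n\to C^\infty(\Sigma)$, take $\phi=\hat F$ and put
\[
\cP(F)=Q(B^{n+1}\times\Sigma).
\]
\end{definition}

Absorbing a collar, we see that $Q(E)$ is $E$ together with the mapping cylinder of $\partial E\to W$. For a family over $B^n$, one takes $\cP(F)$ to be the corresponding mapping cylinder alone; its boundary is then $\cP(\partial F)$.

Where $F$ is versal, a level component is a circle or a graph whose vertices are the critical points. Orient it as the boundary of the sublevel set, so that incoming and outgoing edges alternate around each vertex. A \emph{triangle} is a level component with exactly three vertices $p,q,r$, all nondegenerate saddles, which has a directed Euler circuit reading $pqrpqr$.

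\begin{theorem}\label{T:Main}
The assignment $F\mapsto\cP(F)$, on generic families $F\colon S^n\to C^\infty(\Sigma)$, has the following properties.
\begin{enumerate}
\item\label{I:agree} For $n\le1$, $\cP(F)$ is homeomorphic to the manifold constructed in \cite{Gay}.
\item\label{I:manifold} For $n\le5$, $\cP(F)$ is a manifold if and only if no level component is a triangle.
\item\label{I:exist} Let $M$ be a closed connected oriented smooth manifold of dimension $d\ge5$. Suppose that $d\le7$, or that $TM\oplus\R$ has $d-2$ pointwise independent sections. Then $M$ is homeomorphic to $\cP(F)$ for a generic family $F$ consisting of Morse functions.
\item\label{I:obstruct} If $\cP(F)$ is a manifold, then $w_4^2$ vanishes on the image of $H_8(\cP(F);\Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T:Yes} and~\ref{T:No}]
Theorem~\ref{T:Yes} is contained in item~\ref{I:exist}. On $\mathbb HP^2$, the class $w_4$ generates $H^4$, so $w_4^2[\mathbb HP^2]\ne0$. Stiefel--Whitney classes of closed manifolds are homotopy invariants, so item~\ref{I:obstruct} gives Theorem~\ref{T:No}.
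\end{proof}

Item~\ref{I:obstruct} also excludes $\C P^2\times\C P^2$. In contrast, item~\ref{I:exist} realizes all stably parallelizable manifolds of every dimension $d\ge5$.

\begin{proof}[Outline of the proof of Theorem~\ref{T:Main}]
Items~\ref{I:agree} and~\ref{I:manifold} come from a local study of $Q(E)$. For item~\ref{I:exist} we map $M$ to $\R^N$ with surfaces as fibers. We then draw one fixed ribbon graph on all the fibers, with each edge present over some region of $\R^N$. The edges become the saddles of $F$, and the boundaries of the regions become their critical values. For item~\ref{I:obstruct} we write $w_4$ as a product of classes of degrees $1$ and $3$, the first of which is defined only near the support of the second.
\end{proof}

We will use the five theorems below. A surjection of compact ANRs is \emph{cell-like} if its point inverses are contractible compact polyhedra; this special case of the usual notion is all we need.
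\begin{itemize}
\item[(E)] (Edwards \cite{Edwards}.) A polyhedron of dimension $d\ge5$, in which the link of each point is homotopy equivalent to $S^{d-1}$, is a topological manifold.
\item[(Q)] (Quinn \cite{Quinn}.) Two closed $d$--manifolds, $d\ge5$, with cell-like maps onto the same ANR are homeomorphic.
\item[(CF)] (Chapman--Ferry \cite{CF}.) For a closed $d$--manifold $X$ with a metric, $d\ge5$, there is an $\varepsilon>0$ such that any closed $d$--manifold with an $\varepsilon$--homotopy equivalence to $X$ is homeomorphic to $X$.
\item[(D)] (Dupont \cite{Dupont}.) A closed oriented smooth $7$--manifold has three pointwise independent vector fields.
\item[(A)] (Ando \cite[Theorem 0.1]{Ando}.) Let $X$ be a connected manifold without boundary, with $\dim X\ge N\ge2$. Suppose a continuous section of the bundle of regular and fold jets of maps $X\to\R^N$ is the jet of a fold map near a closed set $C$. Then there is a fold map $X\to\R^N$ agreeing with that one near $C$.
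\end{itemize}
All our local models are semialgebraic in suitable coordinates. So the spaces that occur are locally polyhedra, and have the usual local cone structure.

We begin with the local study. The key point of the next definition is that the interval need not point in the direction of the $\R$ factor of $S^n\times\R$.

\begin{definition}
A \emph{chart} for a level component $C$ consists of a coordinate box $O\times[-1,1]$ centered at $\phi(C)$, with $O$ an $(N-1)$--ball, and an identification with $O\times P$ of the component of its preimage that contains $C$. Here $P$ is a compact connected surface, $\phi$ preserves the $O$ coordinate, and $\phi(O\times\partial P)\subset O\times\{\pm1\}$. We call $C$ \emph{flat} if it has a chart with $P$ planar.
\end{definition}

\begin{lemma}\label{L:flat}
Given a small chart for $C$, the link of the point $[C]\in Q(E)$ is $\cP(F_C)$, where $F_C$ is the family over $\partial O$ induced on the capped-off surface $\hat P$. If $d\ge5$, then $Q(E)$ is a manifold near any open subset of $W$ consisting of flat level components.
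\end{lemma}

\begin{proof}
The part of the mapping cylinder lying on $O\times P$ is a cone neighborhood of $[C]$. Its frontier consists of $O\times P$, the disks coning off $O\times\partial P$, and the part of the cylinder over $\partial O$. This is $\cP(F_C)$.

If $P$ is planar, the Reeb graph of each function on it is a tree. So the cylinder over $\partial O$ maps to $\partial O$ with contractible fibers. The link is then homotopy equivalent to $(O\times S^2)\cup_{\partial O\times S^2}\partial O=S^{d-1}$, and (E) applies.
\end{proof}

\begin{definition}
Let $\Gamma$ be a level component at a versal point. A \emph{sign function} on $\Gamma$ assigns $\epsilon_p=\pm1$ to each vertex $p$, in such a way that $\Gamma$ embeds in $S^2$ with the cyclic order at $p$ being that from $\Sigma$ if $\epsilon_p=1$, and its reverse if $\epsilon_p=-1$. We call $\Gamma$ \emph{planar} if it has a sign function.
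\end{definition}

At a $4$--valent vertex, the condition just says that incoming and outgoing edges alternate. Nearby level sets arise by replacing each vertex with a diagram in a disk. So they \emph{inherit} sign functions from $\Gamma$.

\begin{lemma}\label{L:planar}
Planar level components are flat.
\end{lemma}

\begin{proof}
In versal coordinates, let the interval of the chart point along $\sum_p\epsilon_p\,\partial/\partial t_p$. Over each line in this direction, the preimage near $p$ is the graph of $g_p(\cdot,\lambda_p)$, which is a disk. Along each edge the preimage is a band. Orient this surface by the edge direction and the line direction. That agrees with the orientation of the $y$--plane at $p$ exactly when $\epsilon_p=1$. So the surface is a regular neighborhood of $\Gamma$ in $S^2$.
\end{proof}

Let $\pi\colon\cP(F)\setminus(0\times\Sigma)\to S^n$ be radial projection. Let $\Delta\subset W$ be the set of level components that have exactly two vertices, both nondegenerate saddles, and a genus $1$ neighborhood in $\Sigma$. These are Gay's height switches of type $1$.

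\begin{lemma}\label{L:pi}
Near a versal level component whose Milnor numbers sum to at most $2$, the map $\pi$ is a topological submersion, except along $\Delta$. There it is the product of $\mathrm{id}_{\R^{n-1}}$ and $|z_1|^2-|z_2|^2$.
\end{lemma}

\begin{proof}
By versality we may take $n=1$. Use the chart in which $O$ is an interval of parameters. The link is then split by the sign of $\pi$ into two handlebodies with boundary $\hat P$. By the classification of elementary intervals in \cite{Gay}, the genus is $0$, except on $\Delta$, where it is $1$ and the two meridians meet once. The germ of $\pi$ is conical, so it is determined by this splitting of $S^3$. The two cases give a linear function and $|z_1|^2-|z_2|^2$.
\end{proof}

\begin{proof}[Proof of item~\ref{I:agree}]
For a Morse function with distinct critical values, the mapping cylinder is the handlebody in which the level circles bound disks. By Lemma~\ref{L:pi}, over an elementary interval we get a product in type $0$, and in type $1$ a $2$--handle attached along a curve meeting a meridian once. These are Gay's pieces.
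\end{proof}

\begin{lemma}\label{L:triangle}
The space $\cP(F)$ is not a homology manifold at a versal triangle. A versal level component that is not planar is a limit of triangles.
\end{lemma}

\begin{proof}
For a triangle, choose the chart direction so that the circuit $pqrpqr$ lies below all three saddles. Then $\hat P$ is a torus. In a $2$--dimensional transverse slice, $F_C$ runs through the six orderings of the saddles. The three switches of the lower two saddles are of type $1$, and the three switches of the upper two have genus $0$. By Lemma~\ref{L:pi} the transverse link has Euler characteristic $3$, so it is not a homology $4$--sphere. (It is $\pm\C P^2$, as in Gay's polygons of type $2$.)

Now let $\Gamma$ be a level component with no triangles nearby. Suppose first that all its vertices are nondegenerate. By versality, every partial resolution of $\Gamma$ occurs nearby. Represent a directed Euler circuit as a circle with one chord for each vertex, and consider the graph recording which chords are interlaced.

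If this graph is not bipartite, resolve vertices along the circuit until only an induced odd cycle remains. If the cycle has length at least $5$, resolve two adjacent vertices against the circuit. The result is again a single circuit, in which the two outer neighbors have become interlaced, so the cycle is shorter by $2$. We eventually reach a triangle, a contradiction. So the graph is bipartite. Draw one class of chords inside the circle and the other outside, and contract the chords. This shows that $\Gamma$ is planar.

In general, the vertices of $\Gamma$ have valence at most $6$. Deform those of valence $2$ to smooth arcs. Those of valence $4$ have type $A_1$, $A_3$, $A_5$ or $D_5$, and deform to a single node. Those of valence $6$ have type $D_4$ or $D_6$, and deform to three lines in general position. Any ovals that split off can be ignored. The resulting nodal level component is planar by the first case.

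Each triple of lines gives a directed $3$--cycle in it. At each node of this cycle, the other two edges lie on one side. If both sides of the cycle are used, one side is used by a single node, and we flip the subgraph on that side across the node. So we can make all these cycles bound faces. Contracting the faces shows that $\Gamma$ is planar.
\end{proof}

\begin{proof}[Proof of item~\ref{I:manifold}]
For $n\le1$ there are no triangles, and item~\ref{I:agree} applies. Otherwise combine Lemmas~\ref{L:flat}, \ref{L:planar} and~\ref{L:triangle}.
\end{proof}

We turn to item~\ref{I:exist}. The first task is to find a good map $M\to\R^N$. The restriction $d\le7$ is used only in the next lemma.

\begin{lemma}\label{L:section}
Let $M$ be as in item~\ref{I:exist}. There is an oriented $4$--plane bundle $\xi$, stably isomorphic to $TM$, with a transverse section $s$ whose zero set $S$ satisfies $\xi|_S\cong\C\oplus(\C\otimes\mu)$ for some real line bundle $\mu$ on $S$.
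\end{lemma}

\begin{proof}
If $TM\oplus\R$ has $d-2$ independent sections, we can take $S=\emptyset$. For $d=5,6$, apply the case $d=7$ to $M\times T^{7-d}$ and restrict to a generic copy of $M$. So let $d=7$, and write $TM=\xi\oplus\R^3$ by (D). Oriented $4$--plane bundles on a $3$--complex are classified by $w_2$. It is therefore enough to make $w_2|_S$ a square.

Let $M'\to M$ be the pullback, by $w_2$, of the fibration $B\Z/2\to K(\Z/2,2)$ that classifies the square of the generator. Its fiber is $B\Z/4$. We want $S\to M$ to lift to $M'$. The zero set of any transverse section is stably framed, and so defines a class in $\pi_3^s(M_+)$. We claim that its image $z\in\pi_3^s(M,M')$ vanishes.

The group $\tilde\pi_1^s(B\Z/4)=\Z/4$ has a generator $g$, and $\tilde\pi_2^s(B\Z/4)$ is generated by $\eta g$. The spectral sequence of the fibration gives an exact sequence
\[
\langle\eta g\rangle\longrightarrow\pi_3^s(M,M')\longrightarrow H_1(M;\Z/4).
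\]
The image of $z$ on the right is Poincar\'e dual to $j(w_2w_4)$, where $j$ is induced by $\Z/2\subset\Z/4$. On an oriented $7$--manifold the only Wu class of positive degree is $v_2=w_2$. Hence $w_4=w_2^2$ and $w_6=0$, and
\[
w_2w_4=\Sq^2w_4=w_3^2=\Sq^1(w_2w_3).
\]
Since $j\Sq^1=0$, the class $z$ is a multiple of $\eta g$. The composite $\pi_3^s(M,M')\to\pi_2^s(M'_+)\to\tilde\pi_2^s(B\Z/2)$ kills $z$. It sends $\eta g$ to $\eta$ times the bottom cell, which is nonzero. So $z=0$.

Thus there is a framed bordism $B\to M$ from $S$ to a manifold that lifts to $M'$. The fiber of $M'$ is connected, so the lift extends backwards over the $3$-- and $4$--handles of $(B,S)$. Discard those handles. The others have index at most $2$, so ambient surgery embeds $B$ in $M\times[0,1]$. Its normal bundle is stably $\xi$. Since $(B,S)$ has relative dimension $2$, this identification destabilizes to one extending $ds$.

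This defines a section near $M\times0\cup B$ that vanishes exactly on $B$. The obstructions to extending it without further zeros lie in the groups $H^i(B,S;\pi_iS^3)$, which are zero. Restrict the extension to $M\times1$.
\end{proof}

The function $\Lambda=z_1^2+z_2^2$ is well defined on $\C\oplus(\C\otimes\mu)$.

\begin{lemma}\label{L:map}
There is a map $\Phi\colon M\to\R^N$ that has only fold singularities off $S$, and near $S$ has the form $\psi(\zeta,\Lambda(z))$, where $\zeta\in S$ and $\psi\colon S\times\C\to\R^N$ is an immersion.
\end{lemma}

\begin{proof}
Regard $s$ as a linear form on $\xi$. Identify a tubular neighborhood of $S$ with one in $\xi|_S$ so that $s=d\operatorname{Re}\Lambda$. Choose an isomorphism $\alpha\colon TM\oplus\R\to\xi\oplus\R^{N-1}$.

The Stiefel manifold of $4$--frames in $\R^{N+3}$ is $(N-2)$--connected, and $\dim S=N-2$. So near $S$ we can homotope $\alpha$ to the form $\mathrm{id}_\xi\oplus\alpha'$, with $\alpha'\colon TS\oplus\R\to\R^{N-1}$. By Hirsch's immersion theorem we may take $\alpha'=d\psi'$ for an immersion $\psi'\colon S\times\R\to\R^{N-1}$. Near $S$ put $\Phi=(\operatorname{Re}\Lambda,\psi'(\zeta,\operatorname{Im}\Lambda))$.

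The map $L=(s\oplus\mathrm{id})\alpha\colon TM\oplus\R\to\R^N$ is surjective off $S$. Near $S$, shear it by adding $d\operatorname{Im}\Lambda$ to the $\R$ variable. This preserves surjectivity and makes $L|_{TM}=d\Phi$ there. Where $L|_{TM}$ is singular, its cokernel is spanned by $L(0,1)$. So $L|_{TM}$, with the quadratic term $v\mapsto|v|^2L(0,1)$, is a field of regular and fold jets on $M\setminus S$. Near $S$, where $L|_{TM}$ is surjective, we may interpolate to the jets of $\Phi$. Now apply (A) on $M\setminus S$.
\end{proof}

Next we replace the singular fibers by sudden changes of the fiber surface.

\begin{definition}
A \emph{stepped family} is a compact $d$--manifold $E$, with a map to $\R^N$, that has the form
\[
\bigcup_c U_c\times c\ \subset\ O\times R_x
\]
over a neighborhood $O$ of each point $x$. The fiber $R_x$ is a compact oriented surface, cut into subsurfaces $c$ called \emph{pieces}. A piece is \emph{robust} if $U_c=O$, and \emph{critical} otherwise. The \emph{region} $U_c$ of a critical piece is made, by unions and intersections, from the preferred closed sides of mutually transverse hypersurfaces through $x$, called \emph{walls}.
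\end{definition}

Let $R_x^\circ$ be the union of the robust pieces. The level components of $\partial E$ over $x$ are the components of the union of $\partial R_x^\circ$ and the critical pieces.

A \emph{signing} of such a component $C$ gives a sign to each of its walls, subject to three conditions.
\begin{itemize}
\item The walls of any one piece have the same sign, which we call the sign of the piece.
\item Pieces of opposite signs are disjoint.
\item The surface $P_C$, obtained from $(C\cap\partial R_x^\circ)\times[-1,1]$ by attaching the positive pieces to the top and the negative pieces to the bottom, is planar.
\end{itemize}
We call $E$ \emph{signed} if every level component has a signing.

Given a signing, choose a vector $\ell$ that enters the positive walls and leaves the negative ones. Over each line parallel to $\ell$, the boundary of $E$ near $C$ is a copy of $P_C$. So $C$ is flat, and \emph{$Q(E)$ is a manifold whenever $E$ is signed}. A critical band with a single wall of its own behaves exactly like a $4$--valent vertex in Lemma~\ref{L:planar}.

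\begin{proof}[Construction of a signed stepped family $\cR$ with $Q(\cR)\cong M$]
Let $Z$ be the fold locus of $\Phi$. Near $Z$ we have $\Phi=\iota(\zeta,q(y))$, where $\iota\colon Z\times(-1,1)\to\R^N$ is an immersion, and $q$ is $|y|^2$ or $y_1^2+y_2^2-y_3^2$ on the normal fibers. Put the images of $Z$ and $S$ in general position. For $0<\delta\ll r^2\ll1$, let $V\to Z\sqcup S$ be the neighborhood with the following contractible fibers:
\[
\{|y|^2\le\delta\},\qquad\{|q|\le\delta,\ |y|\le r\},\qquad\{|\Lambda|\le\delta,\ |z_1|\le r\}.
\]
Then $M\setminus\Int V$ is a stepped family. Its critical pieces are spheres, annuli and disks.

We add three bands along $S$. Let $\mathbb D=\{|w|\le\delta\}$ and $\omega=e^{2\pi i/3}$. For $j\in\Z/3$ put
\[
\Pi_j=\{w\in\mathbb D:\operatorname{Re}(w\omega^{-2j})\ge-\delta/4\}.
\]
The interiors of the $\Pi_j$ in $\mathbb D$ cover $\mathbb D$. Their intersection is a triangle inside $\Int\mathbb D$, whose vertices we call \emph{corners}.

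For $|w|=\delta$, the annulus $\{\Lambda=w,\ |z_1|\le r\}$ double covers the $z_1$--disk, branched at $\pm\sqrt w$. If $w\in\Pi_j$, join $r\omega^j$ to the nearer branch point by a segment. The segment lies within $53^\circ$ of the direction $\omega^j$, so different segments are disjoint. The preimage of a thin neighborhood of the segment is a band $\beta_j$ joining the two boundary circles. It is invariant under $z_2\mapsto-z_2$.

Extend $\beta_j$ as an abstract product over all of $\Pi_j$, with its feet still attached over $z_1=r\omega^j$. Let $\cR$ be $M\setminus\Int V$ with these three families of bands attached along $S$.

Away from the corners, give all walls the sign $+$. The surface $P_C$ is then a sphere, lies in an annulus, or is made of collars and a single band. In each case it is planar. At the corner on the walls of $\Pi_j$ and $\Pi_{j+1}$, the third band is robust and joins the two circles into one. Make $\beta_j$ positive and $\beta_{j+1}$ negative. Then $P_C$ is an annulus with one band on each side, which is planar. So $\cR$ is signed.

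Both $M$ and $Q(\cR)$ map onto the space obtained from $M$ by collapsing the fibers of $V$. Over $Z$, a point inverse in $Q(\cR)$ is the Reeb graph of a function on $S^2$, hence a tree.

Over $S$, first consider the part of the point inverse lying in $W$. The feet of the bands occur in the same cyclic order on both circles. So one or three bands leave one boundary circle, while two bands leave two. This part is therefore $\mathbb D$ with the three sets $\Int\Pi_j\cap\Int\Pi_{j+1}\setminus\Pi_{j+2}$ doubled. That attaches three disks along arcs, so it is contractible. Up to homotopy, each band now attaches $\Pi_j\times[0,1]$ along $\Pi_j\times\{0,1\}$ and along the straight side of $\Pi_j$ times $[0,1]$. This does not change the homotopy type.

So both maps are cell-like, and $Q(\cR)\cong M$ by (Q).
\end{proof}

\begin{definition}
A \emph{ribbon family} is a stepped family of the global form $\bigcup_cU_c\times c$. Here $c$ runs over the vertex disks and edge bands of one fixed oriented ribbon graph, and the region of each edge lies in the regions of its ends.
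\end{definition}

\begin{lemma}\label{L:ribbon}
There is a signed ribbon family $E$, with collapsible vertex regions, and a cell-like map $Q(\cR)\to Q(E)$. Hence $Q(E)\cong M$.
\end{lemma}

\begin{proof}
A graph in the interior of a compact surface \emph{fills} it if the complementary regions are open disks and collars of boundary circles. A filling graph is connected on each component of the surface, and any larger graph with that property also fills.

Call a graph in the fiber $R_x$ of $\cR$ \emph{adapted} if, for each nearby fiber $R_y\subset R_x$, its vertices and edges lying in $R_y$ fill $R_y$. To construct one, fill each piece and add an edge across each arc or circle where two pieces meet. At a corner we treat the negative band differently. It is met by a single \emph{special} edge running along its length. All our adapted graphs will be of this kind.

\emph{Choosing the graphs.} Triangulate a ball containing $\Phi(M)$ so that the walls are subcomplexes. For $k=N,N-1,\dots,0$, we subdivide the current $k$--skeleton without subdividing the higher cells. We also assign to each resulting closed $k$--cell $\sigma$ a family of graphs $G_\sigma$ over a neighborhood of $\sigma$. We maintain the condition that any two of these graphs meet each other in finitely many points of each fiber.

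Let $x$ lie in the $k$--skeleton. Choose an adapted graph $G_x\subset R_x$ transverse to all the earlier graphs $G_\tau$ with $x\in\tau$. Require it to avoid their vertices, their earlier crossing points and their mutual intersections. Require it to cross each of them inside every piece, except a negative band at a corner. Inside such a band, take its special edge to be parallel to, and disjoint from, the earlier ones.

Extend $G_x$ over a small neighborhood $O_x$, by a trivialization that preserves the pieces and keeps each crossing point at a constant parameter on both graphs. This is possible because the crossing points give finitely many disjoint sections. Take $O_x$ to miss the earlier cells, walls and corners that do not pass through $x$.

Now subdivide so that each $k$--cell $\sigma$ lies in some $O_x$, and put $G_\sigma=G_x$. Perturb slightly so that the crossings on any one edge have distinct parameters. A further perturbation, fixing the crossings, restores the finiteness condition, because curves in generic families have finite order of contact.

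\emph{Choosing the regions.} We now have a regular cell complex. Let $U_\sigma$ be thin, slightly enlarged, smoothed handles of the associated handle decomposition, in general position with the walls. Their interiors cover $\Phi(M)$. The graph $G_\sigma$ is defined over $U_\sigma$, and two handles meet only if their cells are incident.

For each incident pair of cells, make every crossing of the two graphs a common vertex. The crossings have constant parameters and constant cyclic orders, so the result is one fixed ribbon graph. A vertex or edge of the subdivided $G_\sigma$ gets as its region the set of $y\in U_\sigma$ for which it lies in $R_y$. A crossing gets the union of its two regions. Empty regions are discarded. A vertex region is then the part of one handle, or of two incident handles, in a subcomplex containing their cells. It is collapsible.

We make one adjustment. If $\sigma$ lies in the corner locus, then for the portion of a special edge that runs through the band we use a slightly smaller handle $U'_\sigma\subset\Int U_\sigma$. Thickening the graphs in the fibers gives a ribbon family $E\subset\cR$.

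\emph{The cell-like map.} Over any $x$, the robust part of the graph contains a graph filling $R_x^\circ$, because the interiors of the handles cover. It is connected on each component of $R_x^\circ$, because any two of our graphs cross. So it fills $R_x^\circ$. For the same reasons, the whole graph present over $x$ fills $R_x$.

The first fact shows that each component of the fiber of $Q(\cR)\setminus\Int E$ over $x$ is a disk or a wedge of disks. In the second case the disks are collars, joined at a collapsed level component of $\partial\cR$. The second fact shows that each of these components contains exactly one level component of $\partial E$. Collapsing them gives a cell-like map $Q(\cR)\to Q(E)$.

\emph{The signings.} Except for the level component of $\partial E$ that surrounds a corner, give all walls the sign $+$. Then $P_C$ embeds in a disk, or in the planar surface already found for $\cR$.

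At a corner, give the sign $-$ to the wall of $\Pi_{j+1}$ and to the walls $\partial U'_\sigma$, and give $+$ to the rest. The negative pieces are the special edges, whose ends are robust. The boundary of the robust part contributes a single circle to $C$. The positive pieces lie in the union of a collar and $\beta_j$. The negative pieces lie in the union of a collar and $\beta_{j+1}$. Both unions are planar, so $P_C$ is planar.
\end{proof}

Write $\R^N=\R^n\times\R$, with coordinates $(\theta,t)$. A \emph{lens} is a convex body $\{a(\theta)\le t\le b(\theta)\}$, where $a$ and $b$ are smooth on $\R^n$ and constant outside a compact set, and $0$ is a regular value of $b-a$. Every round ball is a limit of lenses.

\begin{lemma}\label{L:lens}
There is a signed ribbon family $E'$ with $Q(E')\cong Q(E)$ and the following properties. Each vertex region is a ball. Each edge region is a finite union of lenses, lying in the interior of the regions of its ends. The graphs of all the functions $a$ and $b$ are in general position.
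\end{lemma}

\begin{proof}
Round the corners of all regions, and shrink the edge regions slightly. The vertex regions become balls. The new normal vectors are convex combinations of nearby normals of the old walls.

Next choose a radius smaller than the reach of the rounded boundaries. Replace each edge region by a finite union of balls of that radius, contained in it and covering all but a much thinner collar of its boundary. A ball that meets this collar is nearly tangent to the boundary there. Approximate the balls by lenses in general position. Doing all this more and more finely gives families $E_k\to E$.

Let $C$ be a level component of $E$, and let $\ell$ be the vector given by its signing. Take a small box about $\phi(C)$ with one side parallel to $\ell$. For large $k$, the region of each critical piece of $C$ still meets each $\ell$--line of the box in a half-interval, with the same sign as before. So the corresponding part of $\partial E_k$ is still $O\times P_C$. By compactness, $E_k$ is signed for large $k$.

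The part of $Q(E_k)$ lying over this box and near $C$ deformation retracts to the Reeb space of $O\times P_C$. That is a continuous family of trees over $O$, and it is contractible along geodesics. Give $Q(E)\sqcup\bigsqcup_kQ(E_k)$ its natural compact topology. We have shown that each point of $Q(E)$ has arbitrarily small neighborhoods that meet $Q(E_k)$ in a nonempty contractible set for all large $k$. (For points outside $W$ this is clear.)

A neighborhood retraction onto $Q(E)$ gives maps $Q(E_k)\to Q(E)$. The property just stated lets us construct homotopy inverses and homotopies skeleton by skeleton, with tracks tending to $0$. By (CF), we may take $E'=E_k$ for $k$ large.
\end{proof}

\begin{proof}[Construction of $F$, and proof of item~\ref{I:exist}]
Choose a box $\mathbb B=D\times[-h,h]$ containing all the regions. Take the ball $D\subset\R^n$ so large that all the functions $a,b$ are constant near $\partial D$ and outside $D$, and take $h>|a|,|b|$. We modify $E'$ three times.

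\emph{First,} enlarge each vertex region to $\mathbb B$, obtaining $E_1$. This only stretches a collar over which the vertex has no edges. So $Q(E_1)\cong Q(E')$.

\emph{Second,} replace each edge by parallel thinner edges, one for each of its lenses, with that lens as its region. This gives $E_2\subset E_1$. In each fiber, the discarded strips are either separate disks, or disks wedged onto a point of $W$. Collapsing them gives a cell-like map $Q(E_1)\to Q(E_2)$.

\emph{Third,} divide the band of each lens into a band $\beta'$, a middle disk $m$ and a band $\beta''$. Give them the regions
\[
\mathbb B\cap\{t\ge a\},\qquad\mathbb B,\qquad\mathbb B\cap\{t\le b\}.
\]
Call the result $E_3$. All three parts are present exactly over the lens, so $E_2\subset E_3$.

We claim that $E_3$ is signed. Over $\partial\mathbb B$ its level components are disks, and we give all walls the sign $+$. Elsewhere, regard critical bands as $4$--valent vertices. The level components of $E_1$ are planar in this sense. Those of $E_3$ come from them by drawing a planar diagram inside each band of $E_1$. If that band is critical, the diagram replaces a vertex. If it is robust or absent, the diagram does not connect the two arcs of the level set that it meets, and only inserts a planar graph into each. So the level components of $E_3$ are planar. Each critical band now has a wall of its own, which proves the claim.

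We define a cell-like map $Q(E_3)\to Q(E_2)$ as follows. On $E_2$ it is induced by the identity. Where $t\ge a$, the new material is attached to $E_2$ at the foot of $\beta'$, and we send it to the level component through that foot. Where $t\le b$, we do the same with $\beta''$. It remains to treat $m$ over the gap $\{b\le t\le a\}$.

The gap is the product of the rim of the lens with a triangle. One vertex of the triangle is on the rim, and the opposite side lies over $\partial D$. Collapse the triangle from that side onto the other two sides, along disjoint arcs. Over the gap, first slide along these arcs and then use the rule already given.

Over each nondegenerate arc, the disk $m$ with its boundary collapsed sweeps out a family of $2$--spheres that shrinks to a point over $\partial D$. This is a $3$--ball. So each point inverse is a wedge of disks and $3$--balls, and the map is cell-like. By (Q), we have $Q(E_3)\cong Q(E_1)\cong M$.

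Over each $\theta\in D$, the fiber of $E_3$ is a thickening $H$ of the ribbon graph. It is connected because $M$ is. Let $\Sigma=\partial H$, and consider the height function $t$ on $\Sigma$. Shrinking its horizontal disks to points makes it a Morse function. It has a maximum and a minimum for each vertex of $E_2$, and saddles at the heights $a(\theta)$ and $b(\theta)$. The shrinking is a limit of isotopies, so it does not change the mapping cylinder up to homeomorphism.

These Morse functions are pulled back from a smooth family over the cube of all possible saddle heights. Extend by a constant family over a second disk $D_-$, with $S^n=D\cup D_-$, and move the extrema to distinct heights. We obtain a generic family $F\colon S^n\to C^\infty(\Sigma)$. Its level components are planar, so $\cP(F)$ is a manifold.

Finally, absorbing a collar gives
\[
(B^N\times\Sigma)\cup(D_-\times H)\cong D\times H=E_3,
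\]
by a homeomorphism that is the identity on $D\times\Sigma\cup\partial D\times H$. Over $D_-$ we have $a>b$, so the level components of $t$ on the solid $H$ are disks. Collapsing them gives a cell-like map $Q(E_3)\to\cP(F)$. Hence $\cP(F)\cong M$ by (Q).
\end{proof}

It remains to prove item~\ref{I:obstruct}. From now on $M=\cP(F)$ is a manifold and $d\ge8$. By Lemma~\ref{L:triangle}, all level components off $T$ are planar. We will use their sign functions to define a double cover, so we need to know how unique these functions are.

\begin{definition}
A \emph{cut} of a level component is a pair of regular points that separates it. Two vertices are in the same \emph{cluster} if no cut separates them.
\end{definition}

Each side of a cut has one incoming and one outgoing end. It follows that a cut persists as a cut of nearby level sets.

\begin{lemma}\label{L:cluster}
Let $K$ be a cluster of a planar level component $\Gamma$. Any two sign functions agree on $K$ up to an overall sign. Each component of $\Gamma\setminus K$ has exactly two ends at $K$.
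\end{lemma}

\begin{proof}
By Menger's theorem, two vertices of $K$ are joined by three edge-disjoint paths. After exchanging segments, we may assume that the paths do not cross at intermediate vertices. This condition is unaffected by reversing cyclic orders. So in any of our embeddings in $S^2$, the three paths have opposite cyclic orders at their two endpoints. This determines the ratio of the two signs.

A component of $\Gamma\setminus K$ has a positive even number of ends. If it had more than two, it would contain a vertex joined to $K$ by three edge-disjoint paths. No cut could separate that vertex from $K$, a contradiction.
\end{proof}

Let $M_0$ be the complement in $M$ of the part of $W$ over a closed regular neighborhood of $T$. That part has the homotopy type of a polyhedron of dimension at most $d-9$. By Alexander duality, $H_8(M_0;\Z)\to H_8(M;\Z)$ is onto. So it suffices to prove that
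\begin{equation}\label{E:goal}
w_4^2\in\Sq^1H^7(M_0).
\end{equation}

\begin{proof}[Construction of a model in which the clusters are separated]
Take the simplices $\sigma\not\subset T$ of $S^n\times\R$ in order of increasing dimension. The level sets form a trivial family over the interior of $\sigma$. Let its \emph{core} be the compact part not yet covered by the earlier neighborhoods.

Over the core, for each cluster $K$ of each level component $\Gamma$, and each component of $\Gamma\setminus K$, choose the cut consisting of two points on the ends of that component. Take these points closer to $K$ than any points chosen earlier. Extend the cuts over a thin compact neighborhood $U_\sigma$ of the core, chosen to meet only the neighborhoods of incident simplices.

Any two of the cuts in one level component are unlinked, in the sense that each lies on one side of the other. Indeed, a new cut lies next to its cluster $K$, hence on one side of any earlier cut. The far side of the earlier cut is connected, so it lies in a single component of $\Gamma\setminus K$.

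For each cut, attach to $B^N\times\Sigma$ a family of orientation-preserving bands over $U_\sigma$, with feet on short arcs of the level sets around its two points. Perturb the regions separately for the different bands, so that their walls are transverse to each other and to the strata of $F$. Call the result $\widetilde E$, and put $\widetilde M=Q(\widetilde E)$.

Collapsing the bands gives a map $\widetilde M\to M$. The cuts separate and are unlinked, so each point inverse is homotopy equivalent to a tree. Thus the map is cell-like. Let $\widetilde M_0$ be the preimage of $M_0$.

The new level components come from the old by two operations: replacing one side of a cut by an arc, and pinching a cut to a $4$--valent vertex. Both preserve planarity. So $\widetilde M_0$ is a manifold, by Lemmas~\ref{L:planar} and~\ref{L:flat}, and $\widetilde M_0\to M_0$ is a proper homotopy equivalence.

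Over any point under consideration, the bands of some $\sigma$ are all robust. Then the critical points of $F$ on a new level component all come from a single cluster over $\sigma$, and they inherit signs from it. By Lemma~\ref{L:cluster}, these signs are independent of all choices, including that of $\sigma$, up to an overall sign. They are also inherited by nearby level components.
\end{proof}

\begin{proof}[Proof of item~\ref{I:obstruct}]
Call two nondegenerate saddles \emph{partners} if they are the only vertices of a level component of $F$ and are joined by four edges. Let $\mathcal C\subset S^n\times\Sigma$ be the closure of the set of saddles that have a partner. It is a mod $2$ chain of dimension $d-4$.

Consider the chain of local minima together with the saddles at which two circles merge as the value increases. A saddle changes between merging and splitting exactly when it passes a partner. At a birth, a merging saddle is paired with a minimum. So $\mathcal C$ is the boundary of this chain, and in particular is a cycle.

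Let $X$ be the image of $\mathcal C\times[0,1]$ in $\widetilde M$ under $((\theta,p),r)\mapsto(r\theta,p)$. The end $r=0$ lies in a surface, and $2<d-4$. The end $r=1$ is generically two-to-one, since no cut separates partners. So $X$ is a mod $2$ cycle of codimension $3$. Write $|X|$ for its support in $\widetilde M_0$, and let
\[
u\in H^3(\widetilde M_0,\widetilde M_0\setminus|X|)
\]
be its dual class.

Define a double cover of $|X|$ as follows. Off the collapsed set $\widetilde W$, it is the trivial cover with fiber $\{\pm1\}$. Over a point of $\widetilde W$, its fiber consists of the two opposite choices of signs constructed above. A choice $\epsilon$ extends to a local section. On a nearby ray, take the sign inherited by the critical point at which the ray ends. On nearby points of $\widetilde W$, take the inherited signs. Extend the cover to a neighborhood of $|X|$, and let $\tau$ be its class in $H^1$.

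The cover is trivialized off $\widetilde W$. At a generic point of $|X|\cap\widetilde W$, two rays meet, ending at a pair of partners. The trivialization extends over this point exactly when the partners have the same sign. That happens exactly when their level component has a planar neighborhood in $\Sigma$. Therefore $\tau\cap[X]$ maps to the closure of $\Delta$ in $M_0$, and $\tau u$ is dual to this cycle.

We claim that $w_4$ is dual to the same cycle. We may remove $0\times\Sigma$ and the level components whose Milnor numbers sum to at least $3$. These have codimension at least $5$, so restriction is injective on $H^4$. On what remains, Lemma~\ref{L:pi} says that $\pi$ is a submersion with $3$--dimensional fibers off $\Delta$. So the tangent microbundle is stably of rank $3$ there, and $w_4$ lifts canonically to a class supported on $\Delta$. Its coefficient at each point is the index of the critical point $|z_1|^2-|z_2|^2$, which is $1$. This proves the claim.

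Identifying the cohomology of $M_0$ and $\widetilde M_0$, we have $w_4=\tau u$. Since $u$ has degree $3$, we have $u^2=\Sq^3u=\Sq^1\Sq^2u$. Also $\Sq^1(\tau^2)=0$. Computing near $|X|$, with supports in $|X|$, and then using excision, we get
\[
w_4^2=\tau^2u^2=\Sq^1(\tau^2\Sq^2u).
\]
This is \eqref{E:goal}. Classes in the image of $\Sq^1$ vanish on integral homology, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ando} Y. Ando, \emph{A homotopy principle for maps with prescribed Thom--Boardman singularities}, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0309204.

\bibitem{BCGM} F. Ben Aribi, S. Courte, M. Golla and D. Moussard, \emph{Multisections of higher-dimensional manifolds}, arXiv:2303.08779.

\bibitem{CF} T. A. Chapman and S. Ferry, \emph{Approximating homotopy equivalences by homeomorphisms}, Amer. J. Math. 101 (1979).

\bibitem{CT} F. Costantino and D. Thurston, \emph{$3$--manifolds efficiently bound $4$--manifolds}, J. Topol. 1 (2008).

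\bibitem{CMRZ} S. Courte, D. Moussard, Q. Ren and X. Zhou, \emph{Multisections and bridge positions in arbitrary dimensions}, arXiv:2608.00460.

\bibitem{Dupont} J. L. Dupont, \emph{$K$--theory obstructions to the existence of vector fields}, Acta Math. 133 (1974).

\bibitem{Edwards} R. D. Edwards, \emph{The topology of manifolds and cell-like maps}, Proc. International Congress of Mathematicians (Helsinki, 1978).

\bibitem{dF} H. de Fraysseix, \emph{Local complementation and interlacement graphs}, Discrete Math. 33 (1981).

\bibitem{Gay} D. T. Gay, \emph{Functions on surfaces and constructions of manifolds in dimensions three, four and five}, arXiv:1701.01711.

\bibitem{IK} G. Islambouli and M. Klug, \emph{Representing smooth $4$--manifolds as loops in the pants complex}, Math. Res. Lett. 28 (2021).

\bibitem{Lekili} Y. Lekili, \emph{Wrinkled fibrations on near-symplectic manifolds}, Geom. Topol. 13 (2009).

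\bibitem{Quinn} F. Quinn, \emph{Ends of maps, I}, Ann. of Math. 110 (1979).

\bibitem{Saeki} O. Saeki, \emph{Singular fibers and $4$--dimensional cobordism group}, Pacific J. Math. 248 (2010).

\bibitem{SY} O. Saeki and T. Yamamoto, \emph{Singular fibers of stable maps and signatures of $4$--manifolds}, Geom. Topol. 10 (2006).

\bibitem{Verona} A. Verona, \emph{Stratified mappings: structure and triangulability}, Lecture Notes in Math. 1102, Springer, 1984.

\end{thebibliography}

\end{document}
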